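\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[allcolors=blue,colorlinks]{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\hAa}{\widehat{\mathcal{A}}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\wF}{\widetilde{F}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Knull}{K_0}
\renewcommand{\mod}{\operatorname{mod}}

\newtheorem*{theorem-1}{Theorem~1}
\newtheorem*{theorem-2}{Theorem~2}
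\newtheorem*{theorem-3}{Theorem~3}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem*{definit}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Orbit categories of regular modules]{Orbit categories of regular
  modules \\ over wild hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16G20, 16G70, Secondary: 16E35, 16G60, 16W50}
\keywords{wild hereditary algebra, regular module, orbit category,
  universal extension, grading, derived equivalence}

\begin{abstract}
  Let $H$ be a connected wild hereditary algebra over an algebraically
  closed field. By results of Kerner and of Crawley-Boevey and Kerner,
  much of the structure of the regular $H$-modules is independent of
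  $H$ when they are considered up to Auslander-Reiten translation. We
  show that, nevertheless, their orbit category determines $H$ up to
  derived equivalence, even if its grading is forgotten. Moreover,
  every fully faithful functor between two such orbit categories is an
  equivalence. The proof rests on a classification of all
  $\ZZ$-gradings of the orbit category.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The regular modules over different wild hereditary algebras resemble
each other closely. The first result of this kind is Ringel's theorem
that all regular Auslander-Reiten components have the shape
$\ZZ A_\infty$~\cite{ringel:1978}. Using tilting theory,
Kerner~\cite{kerner:1991} constructed bijections between the sets of
regular components of any two connected wild hereditary algebras over
an algebraically closed field $k$. Lenzing and de la
Pe\~na~\cite{lenzing:delapena:1997} extended the comparison to vector
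bundles over wild weighted projective lines.

Crawley-Boevey and Kerner~\cite{cb:kerner:1994} lifted the basic step
in this construction to morphisms. Let $X$ be a quasi-simple regular
$H$-module without self-extensions. Its perpendicular category is the
module category of a connected wild hereditary algebra $C$, which has
one simple module less than $H$. They obtained a full and dense functor
$\reg H\ra\reg C$ between the categories of regular modules, and this
functor commutes with the Auslander-Reiten translations. We refer
to~\cite{kerner:1996} for a survey.

\medskip

How far does this independence of the algebra go? The categories
$\reg H$ themselves cannot all be equivalent, because the rate of
growth of $\dim\Hom(X,\tau^nY)$ is the spectral radius of the Coxeter
transformation. But this invariant is defined by means of the exponent
$n$, and the comparisons above concern whole $\tau$-orbits. One is thus
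led to the following category.
\begin{definit}
  The \emph{orbit category} $\Oo(H)$ has the regular $H$-modules as
  objects, and its spaces of morphisms are
  $\bigoplus_{n\in\ZZ}\Hom(X,\tau^nY)$. We regard it just as a
  $k$-linear category. Neither the grading nor any class of exact
  sequences is part of the structure.
\end{definit}
The functor of Crawley-Boevey and Kerner exhibits $\Oo(C)$ as a factor
category of $\Oo(H)$. This leaves open whether $\Oo(H)$ depends on $H$
at all, and we are not aware of an answer in the literature. In the
present paper we settle this problem by classifying the orbit
categories, and also the full embeddings among them. All functors are
assumed to be $k$-linear.
\begin{theorem-1}{\rm [Theorem~\ref{thm:main}]}
  Let $H$ and $H'$ be connected wild hereditary algebras. Then $\Oo(H)$
  and $\Oo(H')$ are equivalent if and only if $H$ and $H'$ are
  derived-equivalent. Every fully faithful functor $\Oo(H)\ra\Oo(H')$
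  is an equivalence, and its effect on the $\tau$-orbits of
  indecomposable modules is that of a derived equivalence.
\end{theorem-1}
So the orbit category knows the quiver of $H$ up to reflections at
sinks and sources. The second assertion should be contrasted with the
behaviour of the module categories: by wildness, each of $\mod H$ and
$\mod H'$ embeds fully into the other.

\medskip

Let us describe the two main ingredients. The first is the
corresponding statement for the category of regular modules, together
with a rigidity property.
\begin{theorem-2}{\rm [Theorem~\ref{thm:regular}]}
  Every equivalence $\reg H\ra\reg H'$ extends to a triangle
  equivalence of the bounded derived categories. An autoequivalence of
  $\reg H$ which fixes all isomorphism classes is isomorphic to the
  identity.
\end{theorem-2}
The second allows us to recover the grading. Let $\Aa$ be the full
subcategory of $\Oo(H)$ formed by one indecomposable module from each
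$\tau$-orbit, and write $\Aa(X,Y)_n=\Hom(X,\tau^nY)$. We call a grading
of $\Aa$ trivial if each morphism space is concentrated in a single
degree.
\begin{theorem-3}{\rm [Theorem~\ref{thm:gradings}]}
  Up to an automorphism of $\Aa$ fixing the objects, every non-trivial
  $\ZZ$-grading of $\Aa$ is obtained by placing $\Aa(X,Y)_n$ in degree
  $an+b_Y-b_X$, for suitable integers $a\neq 0$ and $b_X$.
\end{theorem-3}
Uniqueness results for gradings are known under finiteness assumptions.
Bell and Zhang~\cite{bell:zhang:2017} treat connected graded algebras
which are finitely generated in degree one. For finite-dimensional
algebras, gradings can be compared as cocharacters of an algebraic
group of automorphisms, see Rouquier~\cite{rouquier:2011}, and we adopt
this point of view. However, $\Aa$ has infinitely many objects and
infinite-dimensional morphism spaces. Nor can one approximate it by
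factoring out powers of the radical, since every morphism between
different components lies in all these powers. We proceed in two steps.
\begin{enumerate}
\item[(i)] In Section~\ref{sec:towers} we construct sequences of
  regular modules $E_1,E_2,\dots$ such that the morphisms which factor
  successively through $E_1,\dots,E_m$ have large degree, and include
  all morphisms of sufficiently large degree. Thus the completion of
  $\Aa$ along the degree can be described without using the grading.
  The $E_i$ are iterated universal extensions, a device which
  Lukas~\cite{lukas:1991} used to construct infinite-dimensional
  modules.
\item[(ii)] In Section~\ref{sec:gradings} we show that any two gradings
  act on this completion through an inverse limit of linear algebraic
  groups. Theorem~2 identifies a maximal torus in each of these groups,
  and the conjugacy of maximal tori gives Theorem~3.
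\end{enumerate}
Theorem~1 is deduced in Section~\ref{sec:functors}. There we also show
that $\Oo(H)$ does not embed fully into the orbit category of coherent
sheaves over a weighted projective line, and that it is a finer
invariant than the preprojective algebra.

\section{Wild hereditary algebras and their orbit categories}
We fix the notation and state the known results that will be used.
Throughout, $k$ is an algebraically closed field of arbitrary
characteristic and $\D=\Hom_k(-,k)$. Categories and functors are
$k$-linear, and modules are finite-dimensional. We let $H=kQ$ for a
finite connected quiver $Q$ without oriented cycles which is neither
Dynkin nor Euclidean. Up to Morita equivalence these are all the
connected wild hereditary algebras. A second algebra of this kind is
denoted by $H'=kQ'$.

\subsection*{Regular modules}
Let $\tau$ and $\tau^-$ be the Auslander-Reiten translations on
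$\mod H$. The functor $\tau^-$ is right exact, and there is a natural
isomorphism
\begin{equation}\label{eq:AR}
  \Ext^1(X,Y)\simeq\D\Hom(Y,\tau X).
\end{equation}
We write $\Rr=\reg H$ and $\Rr'=\reg H'$ for the categories of regular
modules. The following facts are standard,
see~\cite{ringel:1978,kerner:1996}. The category $\Rr$ is closed under
direct summands, extensions and images, and $\tau$ restricts to an
autoequivalence of $\Rr$. There are no non-zero morphisms from regular
to preprojective modules, or from preinjective to regular modules. An
indecomposable preprojective or preinjective module has no
self-extensions, and among the indecomposable modules it is determined
by its dimension vector.

By an \emph{$\Rr$-monomorphism} we mean a monomorphism of the category
$\Rr$, that is, a morphism of regular modules with preprojective
kernel. Unlike injectivity, this property is preserved by all powers of
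$\tau$.

\subsection*{Asymptotic behaviour}
Let $X$ and $Y$ be non-zero regular modules. Then:
\begin{enumerate}
\item[(R1)] $\Hom(X,\tau^nY)=0$ for $n\ll 0$
  (Kerner~\cite{kerner:1989}).
\item[(R2)] $\Hom(X,\tau^nY)\neq 0$ for $n\gg 0$
  (Baer~\cite{baer:1986}).
\item[(R3)] The module $\tau^nX$ is sincere for $|n|\gg 0$, and
  $\dim\Hom(X,\tau^nY)$ grows exponentially for $n\ra\infty$
  (see~\cite{delapena:takane:1990,ringel:1994,kerner:1996}).
\end{enumerate}
By (R1), no non-zero regular module is $\tau$-periodic. Combining (R1)
with~\eqref{eq:AR} we get
\begin{equation}\label{eq:ext-vanishing}
  \Ext^1(X,\tau^nY)=0=\Ext^1(\tau^{-n}X,Y)\quad\text{for}\ n\gg 0.
\end{equation}

\subsection*{The derived category}
We refer to~\cite{happel:1988} for the following. Every object of
$\Db(H)=\Db(\mod H)$ is a direct sum of shifted modules. The translation
$\tau$ of $\Rr$ extends to a triangle autoequivalence of $\Db(H)$ such
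that $\tau[1]$ is the Serre functor. The indecomposable projective
modules lie in a single Auslander-Reiten component, which has finitely
many $\tau$-orbits. The shifts of this component consist of the objects
$\tau^jI[l]$ with $I$ indecomposable injective. All other components
are shifts of regular components, and they have infinitely many
$\tau$-orbits. Finally, $H$ and $H'$ are derived-equivalent if and only
if $Q'$ is obtained from $Q$, up to isomorphism, by a sequence of
reflections at sinks and sources.

\begin{lemma}\label{lem:detect}
  Let $0\neq X\in\Rr$ and $0\neq C\in\Db(H)$. Then for every $n\gg 0$
  there is $l\in\ZZ$ with $\Hom(\tau^{-n}X,C[l])\neq 0$.
\end{lemma}
\begin{proof}
  We can assume that $C$ is a regular module, or that $C=\tau^jI$ with
  $I$ indecomposable injective. In the first case use (R2). In the
  second case $\Hom(\tau^{-n}X,C)\simeq\Hom(\tau^{-n-j}X,I)$, which is
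  non-zero for $n\gg0$ by (R3).
\end{proof}

\begin{lemma}\label{lem:restrict}
  A triangle equivalence $\Db(H)\ra\Db(H')$ maps $\Rr$ onto $\Rr'[j]$
  for some $j\in\ZZ$, and it commutes with $\tau$ up to natural
  isomorphism.
\end{lemma}
\begin{proof}
  The equivalence commutes with the Serre functors and preserves the
  Auslander-Reiten quiver. So indecomposable modules $X,Y\in\Rr$ are
  sent to objects $X'[i]$ and $Y'[j]$ with $X',Y'\in\Rr'$. From (R2) we
  get $i\leq j$, and by symmetry $i=j$. The same applies to a
  quasi-inverse.
\end{proof}

\subsection*{Orbit categories}
Let $\sigma$ be an automorphism of an additive category $\Cc$. The
orbit category $\Cc/\sigma$ has the same objects as $\Cc$ and the
morphism spaces $\bigoplus_{n\in\ZZ}\Cc(X,\sigma^nY)$. The composite of
$f\colon X\ra\sigma^nY$ and $g\colon Y\ra\sigma^mZ$ is
$g\circ f=\sigma^n(g)f$. Note that $X\simeq\sigma X$ in $\Cc/\sigma$.
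As usual, an autoequivalence is turned into an automorphism by passing
to an equivalent category. In this sense $\Oo(H)=\Rr/\tau$.

We fix a set $\Omega$ of representatives of the $\tau$-orbits of
indecomposable regular modules. The modules $\tau^nX$, with
$X\in\Omega$ and $n\in\ZZ$, represent each isomorphism class of
indecomposable regular modules exactly once. We denote by $\Aa$ the
full subcategory of $\Oo(H)$ with set of objects $\Omega$. By an
\emph{automorphism} of $\Aa$ we always mean one that fixes every
object.

\subsection*{Gradings}
A \emph{grading} of $\Aa$ is a family of decompositions
$\Aa(X,Y)=\bigoplus_{l\in\ZZ}\Aa(X,Y)^l$ such that degrees add under
composition. No finiteness condition is imposed. It is \emph{trivial}
if each $\Aa(X,Y)$ is concentrated in a single degree. Lower indices
are reserved for the \emph{standard grading}
$$\Aa(X,Y)_n=\Hom(X,\tau^nY).$$

\section{Regular modules and derived equivalences}
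In this section we recover $\Db(H)$ from the additive category $\Rr$.
We begin with a module which will also be the basis of the construction
in Section~\ref{sec:towers}.

\begin{lemma}\label{lem:B}
  There is a regular module $B$ with the following properties.
  \begin{enumerate}
  \item[(1)] $\End(B)=k$, and for $b\leq c$ there is an
    $\Rr$-monomorphism $\tau^bB\ra\tau^cB$.
  \item[(2)] $\Hom(B,\tau^bB)=0$ for $b<0$.
  \item[(3)] Every $Y\in\Rr$ admits an $\Rr$-monomorphism
    $Y\ra(\tau^bB)^r$ for some $b$ and $r$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) The quiver $Q$ has a Euclidean subquiver, which need not be full.
  Its path algebra $H_0$ is a factor algebra of $H$. Let $B$ be a
  simple regular $H_0$-module in a homogeneous tube, so that
  $\End(B)=k$ and $B\simeq\tau_{H_0}B$. The translate formed over a
  factor algebra is a submodule of the translate formed over the
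  algebra itself~\cite[VIII.5.2]{assem:simson:skowronski:2006}. Hence
  there is an injective morphism $\iota\colon B\ra\tau B$.
  By~\eqref{eq:AR} the module $B$ has self-extensions, so it is regular
  over $H$. Now compose the morphisms $\tau^j\iota$.

  (2) Given a non-zero morphism $B\ra\tau^bB$, its composite with the
  $\Rr$-monomorphism $\tau^bB\ra B$ is non-zero, hence invertible.
  Since $\tau^bB$ is indecomposable, $B$ would be $\tau$-periodic.

  (3) Let $f\colon W\ra Y$ be a non-zero morphism in $\Rr$. We claim
  that $gf\neq0$ for some $b$ and some $g\colon Y\ra\tau^bB$. The
  cokernel of $f$ is a sum of a regular and a preinjective module. As
  $\tau^-$ is right exact, $\tau^{-s}f$ has a regular cokernel for
  $s\gg0$. So we may assume that $C=\Coker f$ is regular. The image $U$
  of $f$ is non-zero and regular. For $b\gg0$ we have
  $\Hom(U,\tau^bB)\neq0$ by (R2), and $\Ext^1(C,\tau^bB)=0$
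  by~\eqref{eq:ext-vanishing}. Thus a non-zero morphism $U\ra\tau^bB$
  extends to $Y$, which proves the claim.

  Let $K$ be the intersection of the kernels of all morphisms
  $Y\ra\tau^bB$ with $b\in\ZZ$. By the claim, $\Hom(\Rr,K)=0$. Finitely
  many of these morphisms suffice to cut out $K$, and they define an
  $\Rr$-monomorphism $Y\ra\bigoplus_{i=1}^r\tau^{b_i}B$. By~(1) we can
  replace all $b_i$ by their maximum.
\end{proof}
\emph{We fix such a module $B$ for the rest of the paper.}

\begin{corollary}\label{cor:centre}
  Every natural endomorphism $z$ of the identity functor of $\Rr$ is a
  scalar.
\end{corollary}
\begin{proof}
  By part~(1) of the lemma, $z$ is given by one and the same scalar on
  all $\tau^bB$. By part~(3) it is then given by this scalar on every
  $Y\in\Rr$.
\end{proof}

\begin{lemma}\label{lem:exact}
  A sequence $0\ra X\stackrel{f}\ra Y\stackrel{g}\ra Z\ra 0$ of regular
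  modules is exact if and only if, in the category $\Rr$, the morphism
  $f$ is a kernel of $g$ and $g$ is a cokernel of $f$. In particular,
  every equivalence $\Rr\ra\Rr'$ preserves short exact sequences.
\end{lemma}
\begin{proof}
  The condition is clearly necessary. Assume that it holds. Write
  $\Ker g=U\oplus P$ with $U$ regular and $P$ preprojective. Then
  $U\ra Y$ is a kernel of $g$ in $\Rr$, so $f$ is injective with image
  $U$. Dually, $g$ is surjective, and the kernel of the induced map
  $Y/U\ra Z$ is preinjective. This kernel is isomorphic to $P$, and we
  conclude $P=0$.
\end{proof}

Being closed under extensions, $\Rr$ is an exact category, and we can
form its bounded derived category $\Db(\Rr)$.

\begin{proposition}\label{prop:derived}
  The canonical functor $\Db(\Rr)\ra\Db(H)$ is an equivalence.
\end{proposition}
\begin{proof}
  For $X,Y\in\Rr$, the space $\Hom_{\Db(\Rr)}(X,Y[n])$ vanishes for
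  $n<0$, and for $n\geq0$ it is the Yoneda group $\Ext^n_\Rr(X,Y)$,
  see~\cite[A.7]{positselski:2011}. For $n=0,1$ it coincides with
  $\Ext^n_H(X,Y)$. An element of $\Ext^2_\Rr(X,Y)$ is the product of an
  exact sequence $0\ra Y\ra E\ra K\ra0$ in $\Rr$ with some
  $\zeta\in\Ext^1(X,K)$. Since $H$ is hereditary, $\zeta$ lifts to
  $\Ext^1(X,E)$, and the product is zero. Hence $\Ext^n_\Rr=0$ for all
  $n\geq2$. By induction on the length of complexes, the functor is
  fully faithful.

  The bounded derived category of an idempotent complete exact category
  is idempotent complete~\cite[Thm.~2.8]{balmer:schlichting:2001}. So
  the essential image $\Tt$ of our functor is the thick subcategory
  generated by $\Rr$. It is stable under $\tau$ and $\tau^{-1}$. It
  also contains the kernel of each morphism $f$ in $\Rr$, because the
  cone of $f$ is $(\Ker f)[1]\oplus\Coker f$.

  The $\Rr$-monomorphisms $\tau^{-m-1}B\ra\tau^{-m}B$, for $m\geq0$,
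  are not isomorphisms. For reasons of dimension they cannot all be
  injective. Therefore $\Tt$ contains an indecomposable preprojective
  module. Together with an indecomposable object, $\Tt$ contains the
  Auslander-Reiten triangles starting and ending in it, and hence its
  whole component. Thus $H\in\Tt$, and $\Tt=\Db(H)$.
\end{proof}

\begin{theorem}\label{thm:regular}
  {\ }
  \begin{enumerate}
  \item[(1)] Every equivalence $F\colon\Rr\ra\Rr'$ extends, up to
    isomorphism, to a triangle equivalence $\wF\colon\Db(H)\ra\Db(H')$.
  \item[(2)] If $F$ is an autoequivalence of $\Rr$ with $FX\simeq X$
    for all $X\in\Rr$, then $F$ is isomorphic to the identity functor.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (1) Combine Lemma~\ref{lem:exact} and Proposition~\ref{prop:derived}.

  (2) By Proposition~\ref{prop:derived}, the classes of the regular
  modules generate the Grothendieck group $\Knull(H)$. So $\wF$ acts
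  trivially on $\Knull(H)$. Let $P_i$ be the indecomposable projective
  module at a vertex $i$. Since $\wF P_i$ is indecomposable with the
  same class as $P_i$, it is isomorphic to $P_i[l]$ for some even $l$.
  Again because the regular modules generate $\Knull(H)$, there is
  $X\in\Rr$ with $\Hom(P_i,X)\neq0$. Then $\Hom(P_i[l],X)\neq0$, which
  forces $l=0$.

  It follows that $\wF$ restricts to an autoequivalence $G$ of
  $\mod H$. It preserves dimension vectors, so it fixes the isomorphism
  classes of the preprojective and the preinjective modules as well.
  Hence $GM\simeq M$ for all $M\in\mod H$.

  Choose isomorphisms $GP_i\simeq P_i$. They turn the action of $G$ on
  morphisms into an automorphism $\gamma$ of the category formed by the
  $P_i$, that is, into an automorphism of $H$ fixing the vertices.
  Being right exact, $G$ is isomorphic to the corresponding twist
  functor. Let $p\colon P_j\ra P_i$ be given by an arrow. Then
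  $\Coker p\simeq G(\Coker p)\simeq\Coker\gamma(p)$. We compare minimal
  projective presentations and use $\End(P_i)=k=\End(P_j)$. This gives
  $\gamma(p)=c_p\,p$ with $c_p\in k^\times$.

  Consider now the representation of $Q$ with the space $k$ at each
  vertex and the identity on each arrow. Since it is isomorphic to its
  twist, there are $s_i\in k^\times$ with $c_p=s_i/s_j$ for all arrows
  $p\colon P_j\ra P_i$. After rescaling the chosen isomorphisms we have
  $\gamma=1$. So $G$ is isomorphic to the identity, and so is $F$.
\end{proof}

We will also need a criterion for a full embedding to be dense. Its
proof is a variant of the arguments with ample sequences and spanning
classes in~\cite{orlov:1997,bridgeland:1999}.

\begin{proposition}\label{prop:dense}
  Let $F\colon\Rr\ra\Rr'$ be fully faithful. Assume that there are
  $0\neq X\in\Rr$ and $a\geq1$ with $F(\tau^nX)\simeq\tau^{an}FX$ for
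  all $n\in\ZZ$. Then $F$ is an equivalence.
\end{proposition}
\begin{proof}
  Put $X_n=\tau^{-n}X$ and $X'_n=FX_n\simeq\tau^{-an}FX$. Let $C$ be a
  bounded complex of regular modules. For $n\gg0$ we have
  $\Ext^1(X_n,C^j)=0=\Ext^1(X'_n,FC^j)$ for all $j$,
  by~\eqref{eq:ext-vanishing}. So morphisms in the derived category
  from $X_n$ to $C[l]$, and from $X'_n$ to $FC[l]$, can be computed in
  the homotopy category. Therefore $F$ induces bijections
  \begin{equation}\label{eq:ample}
    \Hom_{\Db(H)}(X_n,C[l])\simeq\Hom_{\Db(H')}(X'_n,FC[l])
    \quad\text{for}\ n\gg0\ \text{and all}\ l.
  \end{equation}
  If $C$ is a short exact sequence, then $FC$ is exact by
  Lemma~\ref{lem:detect}. By Proposition~\ref{prop:derived} we thus
  obtain a triangle functor $\wF\colon\Db(H)\ra\Db(H')$ extending $F$.

  Since $H$ has finite global dimension, every cohomological functor of
  finite type on $\Db(H)$ is
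  representable~\cite{bondal:kapranov:1989}. Hence $\wF$ has a right
  adjoint $G$. Let $U$ be the cone of the unit $C\ra G\wF C$.
  By~\eqref{eq:ample} we have $\Hom(X_n,U[l])=0$ for $n\gg0$ and all
  $l$. So $U=0$ by Lemma~\ref{lem:detect}, and $\wF$ is fully faithful.

  Consequently, the cone $U'$ of a counit $\wF GC'\ra C'$ satisfies
  $GU'=0$. This gives $\Hom(X'_n,U'[l])=0$ for all $n$ and $l$, and
  $U'=0$ by the same lemma. Thus $\wF$ is an equivalence, and by
  Lemma~\ref{lem:restrict} it maps $\Rr$ onto $\Rr'$.
\end{proof}

\section{Filtrations induced by universal extensions}\label{sec:towers}
Our aim in this section is to describe the morphisms of large degree in
terms of factorizations alone.

For $W\in\Rr$ let $e=\dim\Ext^1(B,W)$, and form the \emph{universal
extension}
\begin{equation}\label{eq:universal}
  0\ra W\ra E\ra B^e\ra0.
\end{equation}
Since $\End(B)=k$, the connecting map $\Hom(B,B^e)\ra\Ext^1(B,W)$ is
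bijective. The module $E$ is regular. The important point in the next
lemma is that the bound in~(3) does not depend on $W$.

\begin{lemma}\label{lem:universal}
  The sequence~\eqref{eq:universal} has the following properties.
  \begin{enumerate}
  \item[(1)] For $b\leq1$, every morphism $E\ra\tau^bB$ vanishes on
    $W$.
  \item[(2)] $\Hom(E,\tau^bB)=0$ for $b<0$.
  \item[(3)] For every $Y\in\Rr$ there is an integer $n_Y$, independent
    of $W$, such that $\Hom(E,\tau^nY)=0$ for $n<n_Y$.
  \item[(4)] If $\Hom(B,W)=0$, then $\Hom(B,E)=0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) The connecting map is surjective, so $\Ext^1(B,W)\ra\Ext^1(B,E)$
  is zero. By~\eqref{eq:AR} this is the assertion for $b=1$. For $b<1$,
  compose with an $\Rr$-monomorphism $\tau^bB\ra\tau B$.

  (2) This follows from~(1) and Lemma~\ref{lem:B}~(2).

  (3) Choose an $\Rr$-monomorphism $Y\ra(\tau^bB)^r$. Then
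  $\Hom(E,\tau^nY)$ embeds into $\Hom(E,\tau^{n+b}B)^r$, and by~(2) we
  can take $n_Y=-b$.

  (4) This holds because the connecting map is injective.
\end{proof}

Let $X\in\Omega$. We define regular modules $E_i$ and $W_i$
inductively, starting with $E_0=X$ and $W_0=0$. By (R1) we can choose
$j_i$ so large that $W_{i+1}:=\tau^{-j_i}E_i$ satisfies
\begin{equation}\label{eq:choice}
  \Hom(B\oplus E_i\oplus W_i,\,\tau^nW_{i+1})=0
  \quad\text{for all}\ n\leq0.
\end{equation}
Then $E_{i+1}$ is defined by the universal extension
\begin{equation}\label{eq:tower}
  0\ra W_{i+1}\ra E_{i+1}\ra B^{e_{i+1}}\ra0.
\end{equation}

\begin{lemma}\label{lem:gap}
  For $i\geq1$ and $n\leq0$ we have $\Hom(E_i,\tau^nE_{i+1})=0$.
\end{lemma}
\begin{proof}
  The module $\tau^nE_{i+1}$ is an extension of a power of $\tau^nB$ by
  $\tau^nW_{i+1}$. So for $n<0$ the claim follows
  from~\eqref{eq:choice} and Lemma~\ref{lem:universal}~(2).

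  Let $g\colon E_i\ra E_{i+1}$. By Lemma~\ref{lem:universal}~(1) it
  maps $W_i$ into $W_{i+1}$. By~\eqref{eq:choice} it therefore vanishes
  on $W_i$, and factors through $B^{e_i}$. But $\Hom(B,E_{i+1})=0$
  by~\eqref{eq:choice} and Lemma~\ref{lem:universal}~(4).
\end{proof}

We fix such a sequence $(E_i)$ for each $X\in\Omega$. For $Y\in\Omega$
and $m\geq1$, let $I_m(X,Y)\subseteq\Aa(X,Y)$ be the linear span of all
composites
$$X\ra E_1\ra E_2\ra\dots\ra E_m\ra Y$$
of arbitrary morphisms in $\Oo(H)$. These subspaces decrease with $m$.

\begin{proposition}\label{prop:filtration}
  Let $X,Y\in\Omega$.
  \begin{enumerate}
  \item[(1)] Each $I_m(X,Y)$ is a graded subspace with respect to
    \emph{every} grading of $\Aa$.
  \item[(2)] For each $m$ we have $\Aa(X,Y)_n\subseteq I_m(X,Y)$ for
    $n\gg0$. In particular, $I_m(X,Y)$ has finite codimension.
  \item[(3)] There is an integer $c$ such that
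    $I_m(X,Y)\subseteq\bigoplus_{n\geq m+c}\Aa(X,Y)_n$ for all $m$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1) In $\Oo(H)$ each $E_i$ is isomorphic to a finite direct sum of
  objects from $\Omega$. Hence $I_m(X,Y)$ is a sum of subspaces of the
  form $\Aa(Z_m,Y)\circ\Aa(Z_{m-1},Z_m)\circ\dots\circ\Aa(X,Z_1)$ with
  $Z_i\in\Omega$. For any grading, these are spanned by homogeneous
  elements.

  (2) For $n\gg0$ we have $\Ext^1(B,\tau^nY)=0$, so every morphism
  $W_{i+1}\ra\tau^nY$ extends to $E_{i+1}$. The inclusion
  in~\eqref{eq:tower} defines a morphism $u_i\colon E_i\ra E_{i+1}$ of
  degree $j_i$ in $\Oo(H)$. We have just seen that every homogeneous
  morphism $E_i\ra Y$ of sufficiently large degree is of the form
  $g\circ u_i$ with $g$ homogeneous. Apply this for $i=0,\dots,m-1$.
  The codimension is then finite by (R1).

  (3) By (R1), the degrees of the non-zero homogeneous morphisms
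  $X\ra E_1$ have a lower bound $c_0$. By Lemma~\ref{lem:gap}, each of
  the $m-1$ steps $E_i\ra E_{i+1}$ contributes at least $1$ to the
  degree. The last step contributes at least $n_Y$, by
  Lemma~\ref{lem:universal}~(3). So we can take $c=c_0+n_Y-1$.
\end{proof}

\section{Gradings of the orbit category}\label{sec:gradings}
We first translate Theorem~\ref{thm:regular} into a statement about
$\Aa$.

\begin{lemma}\label{lem:graded-aut}
  Let $\alpha$ be an automorphism of $\Aa$ which preserves the standard
  grading. Then there are $c\in k^\times$ and $u_X\in\Aut_H(X)$, for
  $X\in\Omega$, such that
  $$\alpha(f)=c^n\,u_Y\circ f\circ u_X^{-1}
  \quad\text{for all}\ f\in\Aa(X,Y)_n.$$
\end{lemma}
\begin{proof}
  Every morphism $\tau^mX\ra\tau^{m+n}Y$ is of the form $\tau^mf$ for a
  unique $f\in\Aa(X,Y)_n$. The rule $F(\tau^mf)=\tau^m\alpha(f)$
  defines an automorphism $F$ of the full subcategory formed by the
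  $\tau^mX$, which fixes the objects and commutes with $\tau$. It
  extends to an autoequivalence of $\Rr$. By
  Theorem~\ref{thm:regular}~(2) there is a natural isomorphism $\eta$
  from the identity to $F$.

  Since $F$ commutes with $\tau$, the morphisms
  $\tau^{-1}(\eta_{\tau M})$ form another such natural isomorphism. By
  Corollary~\ref{cor:centre} it equals $c\eta$ for some $c\in k^\times$.
  Thus $\eta_{\tau^nY}=c^n\tau^n(\eta_Y)$, and we can take
  $u_X=\eta_X$.
\end{proof}

\subsection*{Algebraic groups}
We identify linear algebraic groups with their groups of $k$-points,
and we use the following facts from~\cite[2.2, 11.3, 11.14]{borel:1991}.
\begin{enumerate}
\item[(G1)] A subgroup generated by closed connected subgroups is
  closed and connected.
\item[(G2)] Any two maximal tori of a connected group are conjugate.
\item[(G3)] A surjective homomorphism of connected groups maps the
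  centralizer of a torus onto the centralizer of its image.
\end{enumerate}
By a \emph{coset set} in a linear algebraic group we mean a finite
union of cosets of closed subgroups. The next lemma is a classical
compactness principle, compare~\cite{hochschild:mostow:1957}. We
include the argument, since our index set may be uncountable.

\begin{lemma}\label{lem:limit}
  Let $(G_i)$ be an inverse system of linear algebraic groups over a
  directed set, and let $Y_i\subseteq G_i$ be non-empty coset sets
  forming a subsystem. Then $\varprojlim Y_i\neq\emptyset$.
\end{lemma}
\begin{proof}
  Coset sets are closed, so they satisfy the descending chain
  condition. They are stable under intersections, and under images and
  preimages along homomorphisms. By Zorn's lemma we may therefore
  assume that $(Y_i)$ is minimal among the subsystems of non-empty
  coset sets.

  The images of the $Y_j$ in $Y_i$, for $j\geq i$, stabilize. By
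  minimality, all transition maps $Y_j\ra Y_i$ are thus surjective. Fix
  $i$ and $y\in Y_i$. For each $l$ choose $j\geq i,l$, and let
  $Y'_l\subseteq Y_l$ be the image of the fibre of $Y_j\ra Y_i$ over
  $y$. This does not depend on $j$, and it defines a subsystem of
  non-empty coset sets. Hence $Y_i=\{y\}$. So every $Y_i$ is a single
  point.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:gradings}
  Let $\Aa(X,Y)=\bigoplus_l\Aa(X,Y)^l$ be a non-trivial grading of
  $\Aa$. Then there are an automorphism $\alpha$ of $\Aa$, an integer
  $a\neq0$ and integers $b_X$, for $X\in\Omega$, such that
  $$\alpha\bigl(\Aa(X,Y)_n\bigr)=\Aa(X,Y)^{an+b_Y-b_X}$$
  for all $X,Y\in\Omega$ and $n\in\ZZ$.
\end{theorem}
\begin{proof}
  For $t\in k^\times$ let $\lambda(t)$ be the automorphism of $\Aa$
  which multiplies $\Aa(X,Y)^l$ by $t^l$.\medskip

  \noindent\underline{Step~1}: \emph{An inverse system of groups.}
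  Consider the directed set of pairs $i=(\Psi,m)$ with
  $\Psi\subseteq\Omega$ finite and $m\geq1$. By
  Proposition~\ref{prop:filtration}, the space
  $$V_i=\bigoplus_{X,Y\in\Psi}\Aa(X,Y)/I_m(X,Y)$$
  is finite-dimensional and inherits both gradings. So $\lambda$
  induces a cocharacter $\lambda_i$ of $\GL(V_i)$. We let
  $(t,(s_X))\in k^\times\times(k^\times)^\Psi$ act on the image of
  $\Aa(X,Y)_n$ by the scalar $t^ns_Ys_X^{-1}$. Denote by
  $S_i\subseteq\GL(V_i)$ the image of this torus, and by
  $T_i\subseteq S_i$ the image of its first factor. Let $G_i$ be the
  group generated by $S_i$ and $\lambda_i(k^\times)$. It is closed and
  connected by (G1).

  For $j\geq i$, the generators of $G_j$ preserve the kernel of
  $V_j\ra V_i$, and they induce the generators of $G_i$. We get
  surjective homomorphisms $G_j\ra G_i$, and we put
  $G=\varprojlim G_i$. This group acts linearly on each of the spaces
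  $$\hAa(X,Y):=\varprojlim_m\Aa(X,Y)/I_m(X,Y)=\prod_{n}\Aa(X,Y)_n,$$
  where the equality comes from Proposition~\ref{prop:filtration}~(2)
  and~(3).

  The standard degrees in each morphism space are bounded below. So,
  given $X,Y,Z$ and $m$, for $m'\gg0$ composition induces a bilinear
  map
  $$\Aa(Y,Z)/I_{m'}(Y,Z)\times\Aa(X,Y)/I_{m'}(X,Y)\ra\Aa(X,Z)/I_m(X,Z).$$
  For large $i$ this map is respected by the generators of $G_i$, and
  therefore by all of $G_i$. Thus $\hAa$ is a category containing
  $\Aa$, and $G$ acts on it by automorphisms.\medskip

  \noindent\underline{Step~2}: \emph{$S_i$ is a maximal torus of
    $G_i$.} Let $Z_j$ be the centralizer of $T_j$ in $G_j$. By (G3) the
  maps $Z_j\ra Z_i$ are surjective. Let $z\in Z_i$. We apply
  Lemma~\ref{lem:limit} to the fibres over $z$, and lift $z$ to an
  element $\beta\in\varprojlim Z_j$. Then $\beta$ commutes with the
  action of $k^\times$ on $\hAa$ given by the standard grading. The
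  weight spaces of this action are the $\Aa(X,Y)_n$. So $\beta$
  restricts to an automorphism of $\Aa$ which preserves the standard
  grading.

  By Lemma~\ref{lem:graded-aut} we have
  $\beta(f)=c^n\,u_Y\circ f\circ u_X^{-1}$. Write $u_X=s_X(1+r_X)$ with
  $s_X\in k^\times$ and $r_X$ nilpotent. Then $z=su$, where $s\in S_i$
  is given by $(c,(s_X))$, and $u$ is induced by
  $f\mapsto(1+r_Y)\circ f\circ(1+r_X)^{-1}$. The operator $u$ is
  unipotent and commutes with $s$. Hence every semisimple element of
  $Z_i$ lies in $S_i$. A torus of $G_i$ containing $S_i$ consists of
  such elements, so it equals $S_i$.\medskip

  \noindent\underline{Step~3}: \emph{Conjugating $\lambda$.} Let $Y_i$
  be the set of all $g\in G_i$ such that the cocharacter
  $g\lambda_ig^{-1}$ takes values in $S_i$. It is non-empty by (G2) and
  Step~2. All these cocharacters are diagonal in one fixed basis of
  $V_i$ and have the same weights as $\lambda_i$, so there are only
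  finitely many of them. Thus $Y_i$ is a finite union of cosets of the
  centralizer of $\lambda_i$. By Lemma~\ref{lem:limit} there is
  $g\in G$ such that $\mu=g\lambda g^{-1}$ induces a cocharacter of
  $S_i$ for every $i$.

  Each $\Aa(X,Y)_n$ embeds into $V_i$ for large $i$. Therefore $\mu(t)$
  acts on each non-zero $\Aa(X,Y)_n$ by a scalar $t^{w(X,Y,n)}$, with
  $w(X,Y,n)\in\ZZ$. A positive multiple of a cocharacter of $S_i$ lifts
  to $k^\times\times(k^\times)^\Psi$. So for any finite collection of
  non-zero components there are rational numbers $a$ and $b_X$ such
  that, on this collection,
  \begin{equation}\label{eq:weights}
    w(X,Y,n)=an+b_Y-b_X.
  \end{equation}

  Fix $X_0\in\Omega$. By (R2) we can choose $n_0$ such that
  $\Aa(X_0,X_0)$ is non-zero in the degrees $n_0$ and $n_0+1$, and for
  each $Y$ some $d_Y$ with $\Aa(X_0,Y)_{d_Y}\neq0$. Define integers
  $$a=w(X_0,X_0,n_0+1)-w(X_0,X_0,n_0),\qquad b_Y=w(X_0,Y,d_Y)-ad_Y.$$
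  Given any non-zero $\Aa(X,Y)_n$, apply the preceding paragraph to the
  collection formed by this component and those used to define $a$,
  $b_X$ and $b_Y$. It follows that~\eqref{eq:weights} holds with these
  integers for all non-zero components.\medskip

  \noindent\underline{Step~4}: \emph{Returning to $\Aa$.} If $a=0$,
  then $\mu(t)$ acts on $\hAa(X,Y)$ by the scalar $t^{b_Y-b_X}$. So
  does $\lambda(t)$, and the given grading is trivial. Hence $a\neq0$.
  Then the weight space of $\mu$ in $\hAa(X,Y)$ of weight
  $an+b_Y-b_X$ is $\Aa(X,Y)_n$, and all other weight spaces are zero.

  The weight spaces of $\lambda$ in $\hAa(X,Y)$ are the images of these
  under $g^{-1}$. In particular they are finite-dimensional. On the
  other hand, the one of weight $l$ is
  $$\varprojlim_m\ \Aa(X,Y)^l/\bigl(\Aa(X,Y)^l\cap I_m(X,Y)\bigr).$$
  Since $\bigcap_mI_m(X,Y)=0$, it contains $\Aa(X,Y)^l$. So
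  $\Aa(X,Y)^l$ is finite-dimensional, meets $I_m(X,Y)$ trivially for
  $m\gg0$, and is the whole weight space. We conclude that $g^{-1}$
  maps $\Aa(X,Y)_n$ onto $\Aa(X,Y)^{an+b_Y-b_X}$, and that there are no
  other non-zero spaces $\Aa(X,Y)^l$. Thus $g^{-1}$ restricts to the
  required automorphism $\alpha$ of $\Aa$.
\end{proof}

\section{Functors between orbit categories}\label{sec:functors}
The classification of gradings lets us pass from orbit categories back
to the categories from which they were formed.

\begin{proposition}\label{prop:lift}
  Let $\Cc$ be an additive category with finite-dimensional morphism
  spaces and an automorphism $\sigma$. Let
  $\Phi\colon\Oo(H)\ra\Cc/\sigma$ be fully faithful. Then there are
  integers $a\neq0$ and $b_X$, and a fully faithful functor
  $F\colon\Rr\ra\Cc$, such that
  $$F(\tau^nX)=\sigma^{an+b_X}\Phi X
  \quad\text{for all}\ X\in\Omega,\ n\in\ZZ.$$
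\end{proposition}
\begin{proof}
  We grade $\Aa$ by
  $\Aa(X,Y)^l=\Phi^{-1}\bigl(\Cc(\Phi X,\sigma^l\Phi Y)\bigr)$. These
  spaces are finite-dimensional, whereas $\Aa(X,Y)$ is
  infinite-dimensional by (R2). So the grading is non-trivial. Take
  $\alpha$, $a$ and the $b_X$ from Theorem~\ref{thm:gradings}, and
  define $F$ on the objects $\tau^nX$ by the stated formula. For
  $f\in\Aa(X,Y)_n$ and $m\in\ZZ$ put
  $$F(\tau^mf)=\sigma^{am+b_X}\bigl(\Phi\alpha(f)\bigr)\colon\quad
  \sigma^{am+b_X}\Phi X\ra\sigma^{a(m+n)+b_Y}\Phi Y.$$
  This is bijective on morphism spaces. It is compatible with
  composition, since $\Phi\alpha$ is a functor. Finally, extend $F$ to
  direct sums.
\end{proof}

\begin{theorem}\label{thm:main}
  The following statements are equivalent for connected wild hereditary
  algebras $H$ and $H'$.
  \begin{enumerate}
  \item[(1)] There is a fully faithful functor $\Oo(H)\ra\Oo(H')$.
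  \item[(2)] The categories $\Oo(H)$ and $\Oo(H')$ are equivalent.
  \item[(3)] The categories $\reg H$ and $\reg H'$ are equivalent.
  \item[(4)] The algebras $H$ and $H'$ are derived-equivalent.
  \end{enumerate}
  Moreover, every fully faithful functor $\Phi\colon\Oo(H)\ra\Oo(H')$
  is an equivalence, and there is a triangle equivalence
  $\wF\colon\Db(H)\ra\Db(H')$ such that $\wF X$ and $\Phi X$ lie in the
  same $\tau$-orbit for every indecomposable regular module $X$.
\end{theorem}
\begin{proof}
  Clearly (2) implies (1). By Theorem~\ref{thm:regular}, (3) implies
  (4). By Lemma~\ref{lem:restrict}, a suitable shift of a derived
  equivalence restricts to an equivalence $\Rr\ra\Rr'$ which commutes
  with $\tau$ up to natural isomorphism. So (4) implies (2).

  Let now $\Phi$ be fully faithful, and take $F\colon\Rr\ra\Rr'$ and
  $a$ from Proposition~\ref{prop:lift}. For $X\in\Omega$ and $n\gg0$ we
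  have $\Hom(FX,\tau^{an}FX)\simeq\Hom(X,\tau^nX)\neq0$ by (R2). Then
  (R1) shows $a>0$. By Proposition~\ref{prop:dense} the functor $F$ is
  an equivalence, which proves (3).

  In particular, every indecomposable regular $H'$-module is isomorphic
  to some $\tau^{an+b_X}\Phi X$, and hence to $\Phi X$ in $\Oo(H')$.
  Since $\Phi$ is additive, it is dense. Let $\wF$ be the extension of
  $F$ given by Theorem~\ref{thm:regular}. Then $\wF X$ and $\Phi X$ lie
  in the same $\tau$-orbit for $X\in\Omega$.

  It remains to consider $\tau^nX$. The module $\Phi(\tau^nX)$ is
  indecomposable, as we see by repeating the argument with a set of
  representatives containing $\tau^nX$. It is isomorphic to $\Phi X$ in
  $\Oo(H')$. So its identity is a sum of morphisms factoring through
  modules $\tau^j\Phi X$. One of these is invertible, because the
  endomorphism ring is local. Thus $\Phi(\tau^nX)$ lies in the
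  $\tau$-orbit of $\Phi X$, and so does $\wF(\tau^nX)$.
\end{proof}

\begin{corollary}\label{cor:quiver}
  The categories $\Oo(kQ)$ and $\Oo(kQ')$ are equivalent if and only if
  $Q'$ is obtained from $Q$, up to isomorphism, by reflections at sinks
  and sources. In particular, $\Oo(kQ)$ determines the underlying graph
  of $Q$, including the multiplicities of the edges. \qed
\end{corollary}

The comparison with weighted projective lines does not lift to orbit
categories either.

\begin{corollary}
  Let $\XX$ be a weighted projective line or a smooth projective curve
  over $k$. There is no fully faithful functor
  $\Oo(H)\ra(\coh\XX)/\tau$.
\end{corollary}
\begin{proof}
  Otherwise, for $X\in\Omega$, Proposition~\ref{prop:lift} gives a
  coherent sheaf $E$ and an integer $a$ with
  $\Hom(X,\tau^nX)\simeq\Hom(E,\tau^{an}E)$ for all $n$. The sheaf $E$
  has a finite filtration by line bundles and simple sheaves, and
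  $\tau$ is the twist by the dualizing sheaf. So the dimension of the
  right-hand side grows at most linearly in $n$. This contradicts (R3).
\end{proof}

\begin{example}
  (1) Let $K_r$ be the path algebra of the quiver with two vertices and
  $r\geq3$ parallel arrows. The categories $\Oo(K_r)$ are pairwise
  inequivalent, and none of them embeds fully into another.\medskip

  (2) Let $X$ be a quasi-simple regular $H$-module without
  self-extensions, with perpendicular category $\mod C$. Then $C$ has
  fewer simple modules than $H$. So $\Oo(C)$ is a factor category of
  $\Oo(H)$ by~\cite{cb:kerner:1994}, but it is not equivalent to any
  full subcategory of $\Oo(H)$.\medskip

  (3) Consider the wild graph formed by a cycle of length four with one
  pendant edge. Let $Q$ be an orientation with two arrows in each
  direction around the cycle, and $Q'$ one with three arrows in one
  direction and one in the other. The preprojective algebras of $Q$ and
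  $Q'$ are isomorphic, since they depend on the graph only. But
  reflections preserve the numbers of arrows in the two directions. By
  Corollary~\ref{cor:quiver}, the categories $\Oo(kQ)$ and $\Oo(kQ')$
  are not equivalent.
\end{example}

\begin{thebibliography}{99}

\bibitem{assem:simson:skowronski:2006}
I.~Assem, D.~Simson, A.~Skowro\'nski, \emph{Elements of the
representation theory of associative algebras, Vol.~1}, London Math.
Soc. Student Texts 65, Cambridge University Press, 2006.

\bibitem{baer:1986}
D.~Baer, Wild hereditary Artin algebras and linear methods,
Manuscripta Math. 55 (1986), 69--82.

\bibitem{balmer:schlichting:2001}
P.~Balmer, M.~Schlichting, Idempotent completion of triangulated
categories, J. Algebra 236 (2001), 819--834.

\bibitem{bell:zhang:2017}
J.~Bell, J.~J.~Zhang, An isomorphism lemma for graded rings,
Proc. Amer. Math. Soc. 145 (2017), 989--994.

\bibitem{bondal:kapranov:1989}
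A.~I.~Bondal, M.~M.~Kapranov, Representable functors, Serre functors,
and mutations, Izv. Akad. Nauk SSSR Ser. Mat. 53 (1989), 1183--1205.

\bibitem{borel:1991}
A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in
Mathematics 126, Springer, 1991.

\bibitem{bridgeland:1999}
T.~Bridgeland, Equivalences of triangulated categories and
Fourier-Mukai transforms, Bull. London Math. Soc. 31 (1999), 25--34.

\bibitem{cb:kerner:1994}
W.~Crawley-Boevey, O.~Kerner, A functor between categories of regular
modules for wild hereditary algebras, Math. Ann. 298 (1994), 481--487.

\bibitem{happel:1988}
D.~Happel, \emph{Triangulated categories in the representation theory
of finite dimensional algebras}, London Math. Soc. Lecture Note Series
119, Cambridge University Press, 1988.

\bibitem{hochschild:mostow:1957}
G.~Hochschild, G.~D.~Mostow, Representations and representative
functions of Lie groups, Ann. of Math. (2) 66 (1957), 495--542.

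\bibitem{kerner:1989}
O.~Kerner, Tilting wild algebras, J. London Math. Soc. (2) 39 (1989),
29--47.

\bibitem{kerner:1991}
O.~Kerner, Stable components of wild tilted algebras, J. Algebra 142
(1991), 37--57.

\bibitem{kerner:1996}
O.~Kerner, Representations of wild quivers, in: \emph{Representation
theory of algebras and related topics}, CMS Conf. Proc. 19, Amer. Math.
Soc., 1996, 65--107.

\bibitem{lenzing:delapena:1997}
H.~Lenzing, J.~A.~de la Pe\~na, Wild canonical algebras, Math. Z. 224
(1997), 403--425.

\bibitem{lukas:1991}
F.~Lukas, Infinite-dimensional modules over wild hereditary algebras,
J. London Math. Soc. (2) 44 (1991), 401--419.

\bibitem{orlov:1997}
D.~O.~Orlov, Equivalences of derived categories and K3 surfaces,
J. Math. Sci. 84 (1997), 1361--1381.

\bibitem{delapena:takane:1990}
J.~A.~de la Pe\~na, M.~Takane, Spectral properties of Coxeter
transformations and applications, Arch. Math. 55 (1990), 120--134.

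\bibitem{positselski:2011}
L.~Positselski, Mixed Artin-Tate motives with finite coefficients,
Mosc. Math. J. 11 (2011), 317--402.

\bibitem{ringel:1978}
C.~M.~Ringel, Finite dimensional hereditary algebras of wild
representation type, Math. Z. 161 (1978), 235--255.

\bibitem{ringel:1994}
C.~M.~Ringel, The spectral radius of the Coxeter transformations for a
generalized Cartan matrix, Math. Ann. 300 (1994), 331--339.

\bibitem{rouquier:2011}
R.~Rouquier, Automorphismes, graduations et cat\'egories triangul\'ees,
J. Inst. Math. Jussieu 10 (2011), 713--751.

\end{thebibliography}

\end{document}
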